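\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bou}{\hat{\mathbf u}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ou}{\hat u}

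\begin{document}
\title{A short proof of time change rigidity for unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss and Wei showed that two ergodic unipotent flows on quotients of semisimple groups are monotone equivalent only if they are both loosely Kronecker or are algebraically isomorphic. They also showed that, outside the loosely Kronecker case, every even equivalence is cohomologous to an isomorphism. We give a short proof of this theorem. The renormalizations of the equivalence are shown to converge by a disjointness argument along the opposite unipotent flow. No spectral gap is needed, and the time change is never regularized.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns \textbf{monotone}, or Kakutani, \textbf{equivalence}, which identifies two ergodic flows when they have the same oriented orbits and differ only in speed. The notion goes back to Kakutani \cite{Kak43}. Its theory was developed by Feldman \cite{Fel76}, Katok \cite{Kat77}, and Ornstein, Rudolph and Weiss \cite{ORW82}. The flows equivalent to an irrational linear flow on the $2$-torus are called \textbf{loosely Kronecker}.

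Ratner found that horocycle flows are loosely Kronecker \cite{Rat78}, that their Cartesian squares are not \cite{Rat79}, and that different Cartesian powers are inequivalent \cite{Rat81}. Kanigowski, Vinhage and Wei \cite{KVW21} determined which unipotent flows on semisimple quotients are loosely Kronecker. Lindenstrauss and Wei \cite{LW23,LW25} then proved that all the others are rigid, which answered a question from \cite{Rat95}. Our aim is to prove their theorem by a much shorter route.

We use the standard description of monotone equivalence by time changes, as in \cite[\S1]{LW25}. Let $(X_i,m_i,u^{(i)}_t)$, $i=1,2$, be ergodic probability preserving flows. A \textbf{monotone equivalence} is a Borel bijection $\psi$ between invariant conull sets such that $\psi_*m_1$ is equivalent to $m_2$ and
\begin{equation}\label{eq:tc}
\psi(u^{(1)}_tx)=u^{(2)}_{\tau(x,t)}\psi(x),\qquad \tau(x,t)=\int_0^t\alpha(u^{(1)}_sx)\,ds,
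\end{equation}
for some positive $\alpha\in L^1(m_1)$. It is \textbf{even} if $\int\alpha\,dm_1=1$. Two equivalences are \textbf{cohomologous} if their cocycles $\tau$ differ by $w(u^{(1)}_tx)-w(x)$ for some measurable $w$.

\begin{Theorem}[Lindenstrauss--Wei]\label{thm:main}
For $i=1,2$, let $G_i$ be the identity component of a real semisimple linear algebraic group with no compact factors, and let $\fg_i$ be its Lie algebra. Let $\Gamma_i<G_i$ be a lattice such that $G_i$ acts faithfully on $G_i/\Gamma_i$. Let $u^{(i)}_t$ be a one-parameter unipotent subgroup that is ergodic for the Haar probability measure $m_i$ on $G_i/\Gamma_i$. The two flows are monotone equivalent exactly when one of the following holds.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} For both $i=1,2$ we have $\fg_i=\mathfrak{sl}_2(\R)\oplus\fg_i'$, and $u^{(i)}_t$ is generated by $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\times0$.
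\item\label{A2} There are an isomorphism $\phi:G_1\to G_2$ and an element $c\in G_2$ with $\phi(\Gamma_1)=\Gamma_2$ and $\phi(u^{(1)}_t)=cu^{(2)}_tc^{-1}$. In addition, every even monotone equivalence between the flows is cohomologous to an isomorphism.
\end{enumerate}
\end{Theorem}

The work lies in showing that $\tau(x,t)-t$ is a coboundary. For this we need neither that $\psi$ is invertible nor that its domain is homogeneous. Write
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_R=\begin{pmatrix}R^{1/2}&0\\0&R^{-1/2}\end{pmatrix},\qquad
\ou_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},
\]
and use the same symbols for the images of these matrices in any action or homomorphism. Note that $a_R$ is parametrized multiplicatively.

\begin{Theorem}\label{thm:cocycle}
Let $\SL_2(\R)$ act continuously on a locally compact separable metric space $X$, preserving a probability measure $\mu$. Let $G$ be a connected semisimple linear group, $\Gamma<G$ a lattice, and $m$ the Haar probability measure on $Y=G/\Gamma$. Let $\SL_2(\R)\to G$ be a homomorphism under which the image of $\mathfrak{sl}_2(\R)$ is not an ideal. Assume that $u_t$ is ergodic on $X$ and on $Y$.

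Let $\psi$ be a Borel map from a $u_t$-invariant conull subset of $X$ to $Y$. Suppose that $\psi_*\mu$ is absolutely continuous with respect to $m$, and that \eqref{eq:tc} holds with $\alpha>0$ and $\int\alpha\,d\mu=1$. Then there are a conull set $X_0$ and a Borel function $w:X_0\to\R$ such that
\[
\tau(x,t)=t+w(x)-w(u_tx)\qquad\text{whenever }x,u_tx\in X_0.
\]
\end{Theorem}

We prove Theorem~\ref{thm:cocycle} from the ergodic theorem, Mautner's lemma, basic measure theory and the finite dimensional representations of $\SL_2(\R)$. To pass to Theorem~\ref{thm:main} we quote two published results, which \cite{LW25} quotes for the same purposes. They are Ratner's isomorphism theorem and the fact that the flows in \ref{A1} are loosely Kronecker; both are stated in \S\ref{sec:final}.

Under regularity assumptions on $\alpha$, rigidity was proved earlier by Ratner \cite{Rat86} for horocycle flows. Her work was extended by Tang \cite{Tan22} and by Artigiani, Flaminio and Ravotti \cite{AFR22}. Recently Nguyen and Wei \cite{NW26} extended Theorem~\ref{thm:main} to groups that need not be semisimple, and their result covers factor maps. They follow the proof in \cite{LW25}, and establish a spectral gap on a suitable subspace of $L^2$ in order to do so. We do not treat non-semisimple targets.

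\section{Overview of the argument}

The outline is that of \cite{LW25}. One shows that orbits which can be matched are algebraically close, deduces that $\psi$ respects the diagonal subgroup up to shifts along orbits, and then renormalizes, as Ratner did in \cite{Rat86}. Each step is carried out differently here, and the last differs the most.

Let $L$ be the normalizer in $G$ of the image $\fh$ of $\mathfrak{sl}_2(\R)$. The hypothesis that $\fh$ is not an ideal enters only through Proposition~\ref{prop:returns}. Roughly, it says that after rescaling by $a_R$, an element that fixes a typical point and is very close to $L$ must act almost trivially on $\fh$. As in \cite{KVW21,LW25}, we count lattice elements and bound a sublevel set for each one. A single derivative gives the bound. This replaces the Chevalley representation, the normal core, and the inequalities of Brudnyi and \L ojasiewicz in \cite[\S\S6, 7, 9]{LW25}.

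The Main Lemma says that most of a matching between two orbits is produced by one group element. Its mechanism is Ratner's \cite{Rat79}: long matched blocks of different origin are far apart. In place of the interval construction of \cite[\S8]{LW25}, we choose one time from each class of matched times and count these times. We apply the lemma to the pairs $(x,a_\lambda x)$ and $(x,\ou_sx)$, using the reparametrizations familiar from Ratner's H-property \cite{Rat83}. The first pair gives $a=a_\lambda$ and an element $b\in G$ with
\[
\psi(a^nx)=b^nu_{w_n(x)}\psi(x).
\]
Unlike \cite[\S10]{LW25}, we do not need to identify $b$.

It remains to show that $w_n(x)$ converges along the returns of $x$ to a good set. The obstacle is that $w_1$ is only measurable. In \cite[\S11]{LW25} it is overcome with a new pointwise ergodic theorem for $\SL_2(\R)$, which rests on the spectral gap of $G_1/\Gamma_1$ and a square function estimate. From that section we keep one idea: a large displacement should be examined at a scale dictated by its size.

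Our main new observation is the following. Suppose $x$ and $\ou_sx$ are good points, and $|w_k|$ has size about $W$ at both. Then $s$ cannot lie between $W^{-1}$ and $W^{\theta-1}$, for a fixed $\theta>0$. The reason is that, at scale $1/s$, the shift by $w_k$ would be visible and would fail to commute with $\ou_1$. So the set of such points has $W^\theta$ disjoint translates, and its measure is at most $W^{-\theta}$. The Borel--Cantelli lemma then gives convergence.

\subsection{Reader's guide}
\begin{itemize}[label={---}]
\item \S\ref{sec:prelim} sets up coordinates and proves two facts about $\SL_2(\R)$-modules.
\item \S\ref{sec:returns} rules out returns close to $L$.
\item \S\ref{sec:mainlemma} proves the Main Lemma.
\item \S\ref{sec:compat} describes $\psi(a_\lambda x)$ and $\psi(\ou_sx)$ in terms of $\psi(x)$.
\item \S\ref{sec:renorm} proves the tail bound and Theorem~\ref{thm:cocycle}.
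\item \S\ref{sec:final} deduces Theorem~\ref{thm:main}.
\end{itemize}

\section{Notations and preliminaries}\label{sec:prelim}

Until \S\ref{sec:final} we work under the hypotheses of Theorem~\ref{thm:cocycle}. We write $A\ll B$ or $A=O(B)$ when $|A|\le CB$ for a constant $C$ depending only on data that have already been fixed. Lebesgue measure on $\R$ is denoted by $|\cdot|$. By Mautner's lemma, an $L^2$ function fixed by some $a_R$ with $R\ne1$ is fixed by $u_t$. Hence every such $a_R$ is ergodic on $X$ and on $Y$.

\subsection{The adjoint group}
The conclusion of Theorem~\ref{thm:cocycle} involves only $\tau$, and the center of $G$ is finite. We may therefore compose $\psi$ with the projection to $\Ad(G)/\Ad(\Gamma)$ and assume that $G$ is adjoint. Thus $G$ is a closed subset of $\End(\fg)$, and we write $g\bv$ for $\Ad(g)\bv$. Put $d=\dim\fg$.

Let $H<G$ be the image of $\SL_2(\R)$ and let $U=\{u_t\}$. Let $\bu,\ba,\bou$ be the standard basis of the Lie algebra $\fh$ of $H$. Then
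\begin{equation}\label{eq:sl2}
\ou_{-c}\bu=\bu+c\ba-c^2\bou,\qquad u_t\ba=\ba-2t\bu,\qquad u_t\bou=\bou+t\ba-t^2\bu.
\end{equation}

Let $\fz$ be the centralizer of $\fh$ in $\fg$. The Killing form is nondegenerate on $\fh\oplus\fz$. Let $\fm$ be the orthogonal complement, so that
\[
\fg=\fh\oplus\fz\oplus\fm .
\]
The group $L=\{l\in G:l\fh=\fh\}$ contains $H$ and $\exp\fz$, and it preserves all three summands. Since $\fh$ is not an ideal, $\fm\neq0$. The $\fh$-module $\fm$ has no nonzero invariant vector, and so it is faithful. It has a basis of nilpotent elements, because it is spanned by the $H$-translates of highest weight vectors of positive weight.

Fix a Euclidean norm on $\fg$ for which the three summands are orthogonal, and use the operator norm on $\End(\fg)$. The inverse of $g\in G$ is its adjoint for the Killing form. Hence $\norm{g^{-1}}\ll\norm g$ and $\norm{g_1^{-1}-g_2^{-1}}\ll\norm{g_1-g_2}$. Also $\norm{u_t}\ll(1+|t|)^d$.

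We write
\[
g^{[R]}=a_R^{-1}ga_R
\]
for $g$ \textbf{viewed at scale $R$}. For example, $u_t^{[R]}=u_{t/R}$ and $\ou_s^{[R]}=\ou_{Rs}$.

\subsection{Polynomial divergence}
Fix a small $\delta_0>0$. By the inverse function theorem, each $g\in G$ with $\norm{g-1}\le\delta_0$ has a unique expression
\begin{equation}\label{eq:coords}
g=h\exp\bx,\qquad h\in H\text{ near }1,\quad \bx\in\fz\oplus\fm\text{ near }0.
\end{equation}
It satisfies $\norm{h-1}+\norm\bx\ll\norm{g-1}$. Let $\bx_\fz$ be the $\fz$-component of $\bx$, and set
\[
\xi(g)=(h^{-1}\bu-\bu)+\bx\in\fg .
\]

\begin{Lemma}\label{lem:poly}
Let $T\ge1$ and $\kappa>0$, and let $g$ be as in \eqref{eq:coords}. Suppose that $\norm{u_t\xi(g)}\le1$ for all $t$ in a subset of $[-T,T]$ of measure at least $\kappa T$. Then
\[
\|h^{[T]}\|\ll_\kappa1\qquad\text{and}\qquad a_T^{-1}\bx=\bx_\fz+O_\kappa(T^{-1/2}).
\]
\end{Lemma}

\begin{proof}
Split $\fh$, $\fz$ and $\fm$ into irreducible $H$-modules. Each has a basis $\bv_0,\dots,\bv_q$ with $[\bu,\bv_i]=\bv_{i-1}$ and $a_R\bv_i=R^{q/2-i}\bv_i$. Let $\sum c_i\bv_i$ be the component of $\xi(g)$ in such a module. The $\bv_0$-coordinate of $u_t\xi(g)$ is $\sum c_it^i/i!$. This polynomial is bounded at $q+1$ points of $[-T,T]$ whose mutual distances are $\gg_\kappa T$. Lagrange interpolation gives $c_i\ll_\kappa T^{-i}$.

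It follows that $a_T^{-1}\sum c_i\bv_i=O_\kappa(T^{-q/2})$. Since $q\ge1$ in $\fm$, this proves the second claim.

For the first, write $h=u_pa_\nu\ou_c$ with $p$, $\log\nu$ and $c$ small. By \eqref{eq:sl2}, the $\ba$-coordinate of $\xi(g)$ is $c/\nu$. So $c\ll_\kappa T^{-1}$, and $h^{[T]}=u_{p/T}a_\nu\ou_{cT}$ is bounded.
\end{proof}

\begin{Lemma}\label{lem:centralizer}
Let $c\in G$ fix $\bu$. There is $z\in L$, acting trivially on $\fh$, such that $\norm z\ll\norm c$ and $\|c^{[R]}-z\|\ll\norm cR^{-1/2}$ for all $R\ge1$.
\end{Lemma}

\begin{proof}
Let $H$ act on $\End(\fg)$ by conjugation. Since $c$ is fixed by $U$, it is a sum of highest weight vectors. Let $z$ be the summand of weight $0$, which commutes with $H$. Passing to scale $R$ multiplies a summand of weight $q$ by $R^{-q/2}$. This gives the estimates, and also $z=\lim_{R\to\infty}c^{[R]}\in G$. An element of $G$ that commutes with $H$ acts trivially on $\fh$.
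\end{proof}

\section{The measure of exceptional returns}\label{sec:returns}

\begin{Proposition}\label{prop:returns}
There are $\eta\in(0,\frac16)$ and $\rho>0$, and compact sets $Y_0\subset Y$ of measure arbitrarily close to $1$, with the following property for all $R\geq R_0(Y_0)$. Let $y\in Y_0$, $\gamma\in G$ and $l\in L$ satisfy
\[
\gamma y=y,\qquad\norm l\le R^\eta,\qquad\|\gamma^{[R]}-l\|\le R^{-1/3}.
\]
Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\norm{(l-1)|_\fh}\le R^{-\eta}$;
\item if also $\norm{(l-1)|_\fz}\le\rho$, then $\gamma=1$.
\end{enumerate}
\end{Proposition}

Taking $\gamma=u_t$ and $l=u_{t/R}$ in (b), we see that almost no point of $Y$ is periodic under $U$.

We derive the proposition from an estimate at one scale. Fix a compact set $\Omega\subset Y$ of positive measure, and put $D=2d^2+4$. Let $E_T$ be the compact set of those $y\in\Omega$ for which there are $\gamma\in G$ and $l\in L$ with
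\begin{equation}\label{eq:ET}
\gamma y=y,\quad\norm l\le T,\quad\norm{\gamma-l}\le T^{-D},\quad\norm{(l-1)|_{\fh\oplus\fm}}\ge T^{-1}.
\end{equation}

\begin{Lemma}\label{lem:ET}
For large $T$ we have $m(E_T)\ll T^{-1}$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:returns} assuming Lemma~\ref{lem:ET}]
Choose $\rho$ so that no element $\gamma\ne1$ with $\norm{\gamma-1}\le2\rho$ fixes a point of $\Omega$. Put $\eta=1/(8D)$ and $T_k=2^{2\eta k}$.

By Borel--Cantelli, almost every $y$ has $a_2^{-k}y\notin E_{T_k}$ for all large $k$. By the ergodic theorem, the $k$ with $a_2^{-k}y\in\Omega$ have positive density. So for almost every $y$ and all large $R$ there is $k$ with
\[
a_2^{-k}y\in\Omega\setminus E_{T_k},\qquad 2^k=R^{1+o(1)}\quad(R\to\infty).
\]
By Egorov's theorem, this holds uniformly on a compact set $Y_0$ of measure as close to $1$ as we like.

Let $y,\gamma,l$ be as in the statement. The element $\gamma'=\gamma^{[2^k]}$ fixes $a_2^{-k}y$. Put $l'=l^{[2^k/R]}\in L$. Conjugation by $a_{2^k/R}$ changes norms by a factor $R^{o(1)}$, and $T_k=R^{2\eta+o(1)}$. So for large $R$,
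\[
\norm{l'}\le T_k,\qquad\norm{\gamma'-l'}\le R^{-1/3+o(1)}\le2^{-k/4}=T_k^{-D}.
\]
Since $a_2^{-k}y\notin E_{T_k}$, we get $\norm{(l'-1)|_{\fh\oplus\fm}}<T_k^{-1}$. Conjugating back gives (a). For (b), note that $l'|_\fz=l|_\fz$. Hence $\norm{\gamma'-1}\le2\rho$ for large $R$, and so $\gamma'=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ET}]
Fix a basis of $\fh$ and a basis of $\fm$ consisting of nilpotent elements. Extend the coordinate functionals of $\fm$ by zero on $\fh\oplus\fz$. Let $y,\gamma,l$ satisfy \eqref{eq:ET}.

We first show that $l$ moves $\fm$. For $\bw\in\fh$ and $\by\in\fm$,
\[
[l\bw-\bw,\by]=(l-1)[\bw,\by]-[l\bw,(l-1)\by].
\]
As $\fh$ acts faithfully on $\fm$, this gives $\norm{(l-1)|_\fh}\ll T\norm{(l-1)|_\fm}$. Therefore some basis vector $\by$ of $\fm$ has $\norm{\by-l\by}\gg T^{-2}$. Now $\fm$ has no nonzero invariant vector, and $\norm{l^{-1}}\ll T$. So there are a basis vector $\bw$ of $\fh$ and a coordinate functional $\chi$ of $\fm$ with
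\begin{equation}\label{eq:transversal}
|\chi([\by-l\by,l\bw])|\gg T^{-3}.
\end{equation}

Let $\widetilde\Omega\subset G$ be a compact set that projects onto $\Omega$. Write $y=g\Gamma$ with $g\in\widetilde\Omega$. Then $\gamma=g\gamma_0g^{-1}$, where $\gamma_0\in\Gamma$ and $\norm{\gamma_0}\ll T$. Define functions on $G$ by
\[
f(g)=\chi(g\gamma_0g^{-1}\bw),\qquad f'(g)=\frac d{ds}\Big|_{s=0}f(\exp(s\by)g).
\]
At our point $g$ we have $f(g)=\chi((\gamma-l)\bw)$, because $l\bw\in\fh$. Moreover,
\[
f'(g)=\chi\bigl([\by,\gamma\bw]-\gamma[\by,\bw]\bigr)=\chi([\by-l\by,l\bw])+O(T^{-D}).
\]
By \eqref{eq:transversal}, $g$ belongs to the set
\[
B=\{g\in\widetilde\Omega:|f(g)|\le CT^{-D},\ |f'(g)|\ge C^{-1}T^{-3}\},
\]
where $C$ is a constant.

For every $g\in G$, the function $s\mapsto f(\exp(s\by)g)$ is a polynomial of bounded degree, since $\by$ is nilpotent. Unless it is constant, it takes each value boundedly many times. By the change of variables formula,
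\[
|\{s:\exp(s\by)g\in B\}|\ll T^{3-D}.
\]
Integrate this over $g$ in the compact set $\exp([-1,0]\by)\widetilde\Omega$. By Fubini's theorem, the Haar measure of $B$ is $O(T^{3-D})$.

There are boundedly many choices of $\by,\bw,\chi$. Since $\Gamma$ is discrete, its elements of norm $O(T)$ are at mutual distance $\gg T^{-1}$ in $\End(\fg)$. So there are $O(T^{2d^2})$ choices of $\gamma_0$. Summing, $m(E_T)\ll T^{2d^2+3-D}=T^{-1}$.
\end{proof}

\section{Main Lemma}\label{sec:mainlemma}

\subsection{Matchings and the statement}
Throughout this section we fix a set $Y_0$ from Proposition~\ref{prop:returns}, and constants $\kappa\in(0,1)$ and $S_0\ge1$.

\begin{Definition}
Let $0<\delta\le\delta_0$ and $S\ge S_0$. A \textbf{$(\delta,S)$-matching} of two points $y,y'\in Y$ consists of a compact set $M\subset[0,S]$ containing $0$, and continuous maps $t\mapsto t'\in\R$ and $t\mapsto g_t\in G$ on $M$. We require $0'=0$ and
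\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} $u_ty\in Y_0$, \ $u_{t'}y'=g_tu_ty$ and $\norm{g_t-1}\le\delta$ for $t\in M$;
\item\label{M2} $|t_2'-t_1'|\le\kappa^{-1}(|t_2-t_1|+1)$ for $t_1,t_2\in M$;
\item\label{M3} $|M\cap[0,r]|\ge\kappa r$ for $S_0\le r\le S$.
\end{enumerate}
\end{Definition}

Write $g_t=h_t\exp\bx_t$ as in \eqref{eq:coords}. The \textbf{classes} of the matching are the level sets of the map
\[
M\ni t\longmapsto(u_{-t'}h_tu_t,\ u_{-t}\bx_t).
\]
Let $M_0$ be the class of $0$. On each class the vector $u_{-t}\xi(g_t)$ is constant. For $t\in M_0$ we have
\begin{equation}\label{eq:class0}
h_t=u_{t'}h_0u_{-t},\qquad g_t=u_{t'}g_0u_{-t},\qquad\xi(g_t)=u_t\xi(g_0).
\end{equation}

\begin{Lemma}[Main Lemma]\label{lem:main}
If $\delta$ is small enough in terms of $Y_0$, $\kappa$ and $S_0$, then every $(\delta,S)$-matching satisfies $|M_0|\ge\frac34|M|$. We may also assume that $\norm{\xi(g_t)}\le1$ on $M$.
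\end{Lemma}

Call $t\in M$ \textbf{$T$-slow} if $\norm{u_r\xi(g_t)}\le1$ for all $r$ in some interval of length $T$ that contains $0$. The next lemma plays the role of \cite[Lemma~4]{Rat79} and \cite[Lemma~9.1]{LW25}.

\begin{Lemma}\label{lem:gap}
Put $\eta_1=\eta/(4d)$. There are $T_1\ge1$ and $\delta_1>0$ such that the following holds when $\delta\le\delta_1$ and $T\ge T_1$. If $t_1,t_2\in M$ are $T$-slow and $|t_2-t_1|\le T^{1+\eta_1}$, then $t_1$ and $t_2$ are in the same class.
\end{Lemma}

\subsection{Proof of Lemma~\ref{lem:main} assuming Lemma~\ref{lem:gap}}
Let $T_0\ge\max(T_1,S_0)$ be a large constant, to be fixed below. Take $\delta\le\delta_1$ so small that $\norm{u_r\xi(g)}\le1$ whenever $\norm{g-1}\le\delta$ and $|r|\le T_0$. Then every $t\in M$ is $T_0$-slow, and $\norm{\xi(g_t)}\le1$.

Fix $r\in[S_0,S]$, and let $J$ range over the nonempty intersections of classes with $[0,r]$. On $J$ we have $\xi(g_t)=u_t\bv$ for a fixed vector $\bv$. So $J$ lies in $\{t:\norm{u_t\bv}\le1\}$, which is a union of at most $d$ intervals. One of these intervals meets $J$ and has length at least $|J|/d$. Hence we can choose $t_J\in J$ that is $T_J$-slow, where
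\[
T_J=\max(T_0,|J|/d).
\]

By Lemma~\ref{lem:gap}, for each $T\ge T_0$ the points $t_J$ with $T_J\ge T$ are more than $T^{1+\eta_1}$ apart. In particular there are finitely many sets $J$, and only one if $r=S_0$. Let $J_*$ be one with the largest $T_J$. At most $rT^{-1-\eta_1}$ of the others have $T_J\ge T$. Grouping them dyadically gives
\[
\sum_{J\ne J_*}|J|\le d\sum_{j\ge0}2^{j+1}T_0\cdot\frac{r}{(2^jT_0)^{1+\eta_1}}\ll rT_0^{-\eta_1}.
\]
Fix $T_0$ so that the left side is at most $\kappa r/4$. By \ref{M3}, $J_*$ then contains at least three quarters of $M\cap[0,r]$.

Consequently the ratio $|M_0\cap[0,r]|/|M\cap[0,r]|$ never lies in $(\frac14,\frac34)$. It is continuous in $r\in[S_0,S]$ and equals $1$ at $r=S_0$. So it is at least $\frac34$ at $r=S$.\qed

\subsection{Proof of Lemma~\ref{lem:gap}}
Put $s=t_2-t_1$ and $s'=t_2'-t_1'$. Abbreviate $g_{t_i}=g_i=h_i\exp\bx_i$, and let $\bz_i$ be the $\fz$-component of $\bx_i$. By \ref{M1}, the point $u_{t_1}y\in Y_0$ is fixed by
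\[
\gamma=u_{-s}g_2^{-1}u_{s'}g_1=\exp(-u_{-s}\bx_2)\,f\exp\bx_1,
\quad\text{where }f=u_{-s}h_2^{-1}u_{s'}h_1\in H.
\]
At scale $T$ this reads
\[
\gamma^{[T]}=\exp(-\bar\bx_2)f^{[T]}\exp\bar\bx_1,\qquad
\bar\bx_1=a_T^{-1}\bx_1,\quad\bar\bx_2=u_{-s/T}\,a_T^{-1}\bx_2.
\]
By \ref{M2}, both $s/T$ and $s'/T$ are $O(T^{\eta_1})$. So Lemma~\ref{lem:poly} gives
\[
\|f^{[T]}\|\ll T^{2d\eta_1},\qquad\bar\bx_i=\bz_i+O(T^{d\eta_1-1/2}).
\]
The element $l=\exp(-\bz_2)f^{[T]}\exp\bz_1$ of $L$ therefore satisfies
\[
\norm l\ll T^{\eta/2},\qquad\|\gamma^{[T]}-l\|\ll T^{3\eta/4-1/2},\qquad\norm{(l-1)|_\fz}\ll\delta .
\]
The last bound holds because $H$ acts trivially on $\fz$. For large $T_1$ and small $\delta_1$, Proposition~\ref{prop:returns}(b) gives $\gamma=1$.

Thus $\exp\bar\bx_2=f^{[T]}\exp\bar\bx_1$. Both $\bar\bx_i$ are small vectors in $\fz\oplus\fm$, so $f^{[T]}$ is near $1$. Uniqueness in \eqref{eq:coords} forces $f=1$ and $\bar\bx_1=\bar\bx_2$. That is, $h_2=u_{s'}h_1u_{-s}$ and $\bx_2=u_s\bx_1$, which says that $t_1$ and $t_2$ are in the same class.\qed

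\section{Compatibility with the diagonal and opposite subgroups}\label{sec:compat}

In \S\ref{sec:sets} we fix a set $Y_0$ as in Proposition~\ref{prop:returns}, and a compact set $K\subset X$ such that
\begin{equation}\label{eq:K}
\mu(K)>\tfrac34,\qquad\psi(K)\subset Y_0,\qquad\lim_{t\to+\infty}\frac{\tau(x,t)}t=1\ \text{ uniformly on }K.
\end{equation}
We then prove the following two statements.

\begin{Proposition}\label{prop:a}
There are $\lambda>1$ and $b\in G$ with $b\bu=\lambda\bu$ such that $\psi(a_\lambda x)\in bU\psi(x)$ for almost every $x$.
\end{Proposition}

\begin{Proposition}\label{prop:opp}
If $s>0$ is small and $x,\ou_sx\in K$, then $\psi(\ou_sx)=g\psi(x)$, where
\[
g^{[1/s]}=l+O(s^{1/2})\quad\text{for some $l\in L$ with}\quad l=\ou_1+o(1).
\]
Both error terms are uniform in $x$ as $s\to0$.
\end{Proposition}

\subsection{Choices of sets and construction of matchings}\label{sec:sets}
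Choose $Y_0$ with $\mu(\psi^{-1}Y_0)>0.99$. By the theorems of Lusin, Birkhoff and Egorov, there is a compact set $K_1\subset\psi^{-1}Y_0$ with $\mu(K_1)>0.9$ on which
\begin{itemize}
\item $\psi$ is continuous;
\item $\alpha\ge\kappa_1$ for some constant $\kappa_1>0$;
\item $\tau(x,\sigma)/\sigma\to1$ uniformly as $\sigma\to+\infty$.
\end{itemize}
Since $\tau(x,\cdot)$ is increasing, there is $C_0\ge1$ with
\begin{equation}\label{eq:lip}
\sigma/2-C_0\le\tau(x,\sigma)\le2\sigma+C_0\qquad(x\in K_1,\ \sigma\ge0).
\end{equation}
Next choose a compact set $K\subset K_1$ with $\mu(K)>\frac34$, and $\sigma_0\ge1$, such that
\begin{equation}\label{eq:visits}
|\{\sigma\in[0,\Sigma]:u_\sigma x\notin K_1\}|\le\Sigma/5\qquad(x\in K,\ \Sigma\ge\sigma_0).
\end{equation}
Then \eqref{eq:K} holds. Put
\[
\kappa=\min\bigl(\kappa_1/8,\ 1/(6C_0)\bigr),\qquad S_0=4\sigma_0+2C_0.
\]
Take $\delta$ as in the Main Lemma, and so small that $g\mapsto gy$ is injective on $\{\norm{g-1}\le\delta\}$ for every $y\in Y_0$.

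Let $\epsilon>0$ be small. We consider points $x,x'\in K$, a function $\varphi$ and a length $\Sigma$ of one of two kinds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} $x'=a_\lambda x$ with $\lambda=1+\epsilon$, \ $\varphi(\sigma)=\lambda\sigma$, and $\Sigma$ any large number;
\item\label{II} $x'=\ou_sx$ with $s\in(0,\epsilon)$ small, \ $\varphi(\sigma)=\sigma/(1-s\sigma)$, and $\Sigma=\epsilon/s$.
\end{enumerate}
For $0\le\sigma\le\Sigma$, the point $u_{\varphi(\sigma)}x'$ is obtained from $u_\sigma x$ by applying
\[
a_\lambda\qquad\text{or}\qquad\begin{pmatrix}(1-s\sigma)^{-1}&0\\s&1-s\sigma\end{pmatrix}
\]
respectively. These matrices are within $O(\epsilon)$ of the identity. Let
\[
N=\{\sigma\in[0,\Sigma]:u_\sigma x\in K_1\text{ and }u_{\varphi(\sigma)}x'\in K_1\}.
\]
Since $\psi$ is uniformly continuous on $K_1$, we can fix $\epsilon$ so small that $1\le\varphi'\le1.2$ on $[0,\Sigma]$ and, for every $\sigma\in N$,
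\[
\psi(u_{\varphi(\sigma)}x')=g\,\psi(u_\sigma x)\quad\text{for a unique $g$ with }\norm{g-1}\le\delta.
\]
For $\sigma\in N$ put
\[
t=\tau(x,\sigma),\qquad t'=\tau(x',\varphi(\sigma)),\qquad g_t=g.
\]
Let $M=\tau(x,N)$ and $S=\tau(x,\Sigma)$. We have $S\ge S_0$, as $\Sigma$ is large.

\emph{These data form a $(\delta,S)$-matching of $\psi(x)$ and $\psi(x')$.} Continuity and \ref{M1} are clear. For $\sigma_1<\sigma_2$ in $N$, apply \eqref{eq:lip} at $u_{\sigma_1}x$ and at $u_{\varphi(\sigma_1)}x'$. This gives $0\le t_2'-t_1'\le5(t_2-t_1)+6C_0$, which implies \ref{M2}. Finally, let $r=\tau(x,\Sigma')\in[S_0,S]$. By \eqref{eq:lip}, $\Sigma'\ge r/4\ge\sigma_0$. By \eqref{eq:visits} for $x$ and $x'$, $|N\cap[0,\Sigma']|\ge\Sigma'/2$. Hence
\[
|M\cap[0,r]|=\int_{N\cap[0,\Sigma']}\alpha(u_\sigma x)\,d\sigma\ge\kappa_1r/8,
\]
which gives \ref{M3}.

\subsection{Proof of Proposition~\ref{prop:a}}
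Let $K'=K\cap a_\lambda^{-1}K$, a set of positive measure. For $x\in K'$, the matchings of kind \ref{I} extend one another as $\Sigma$ grows. Let $M\subset[0,\infty)$ be their union, and write $g(x)=g_0$. Then $g$ is continuous on $K'$, and $\psi(a_\lambda x)=g(x)\psi(x)$.

By the Main Lemma, $M_0$ is unbounded. By \eqref{eq:class0}, the polynomial $u_t\xi(g_0)$ is bounded on $M_0$, so it is constant. Thus $U$ fixes both $\bx_0$ and $h_0^{-1}\bu\in\fh$. It follows that $\exp\bx_0$ fixes $\bu$ and that $h_0^{-1}\bu\in\R\bu$. So $g_0\bu=\lambda'\bu$ for some $\lambda'$. For $t\in M_0$ we now have $g_t=u_{t'-\lambda't}\,g_0$, and hence $t'-\lambda't$ is bounded. But $t'/t\to\lambda$ by \eqref{eq:K}. Therefore $\lambda'=\lambda$.

Suppose that $u_\sigma x\in K'$ as well, with $\sigma>0$, and let $t=\tau(x,\sigma)\in M$. The matching built from $u_\sigma x$ is the part of the matching built from $x$ that follows time $t$, with both clocks reset. By the Main Lemma, for large $S$ the class of $t$ contains three quarters of $M\cap[t,S]$, and $M_0$ contains three quarters of $M\cap[0,S]$. So the two classes meet, and $t\in M_0$. Hence $g(u_\sigma x)=g_t\in Ug(x)$.

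The map $x\mapsto Ug(x)\in U\backslash G$ on $K'$ is thus constant along $U$-orbits. By ergodicity, it equals a fixed coset $Ub=bU$ almost everywhere on $K'$. The set of $x$ with $\psi(a_\lambda x)\in bU\psi(x)$ is $U$-invariant and has positive measure, so it is conull.\qed

\subsection{Proof of Proposition~\ref{prop:opp}}
Use the matching of kind \ref{II}, and take $g=g_0=h_0\exp\bx_0$. As $s\to0$, we have $g\to1$ by uniform continuity, and $S\sim\epsilon/s$ by \eqref{eq:K}. By the Main Lemma, $M_0$ is a subset of $[0,1/s]$ of measure at least $\kappa\epsilon/(2s)$. On this set $\norm{u_t\xi(g)}\le1$. So Lemma~\ref{lem:poly} gives
\[
g^{[1/s]}=l+O(s^{1/2}),\qquad l=h_0^{[1/s]}\exp\bigl((\bx_0)_\fz\bigr)\in L.
\]
Since $\bx_0\to0$, it remains to show that $h_0^{[1/s]}\to\ou_1$.

Let $(p_{ij})\in\SL_2(\R)$ be the preimage of $h_0$ near the identity. It tends to the identity, so we need only prove that $p_{21}/s\to1$. Choose $t=\tau(x,\sigma)\in M_0$ with $t\ge\kappa\epsilon/(2s)$. Then $\sigma$, $t$ and $t'$ are all comparable to $1/s$, and \eqref{eq:K} gives
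\[
\frac1t=\frac1\sigma+o(s),\qquad\frac1{t'}=\frac1{\varphi(\sigma)}+o(s)=\frac1\sigma-s+o(s).
\]
By \eqref{eq:class0}, the matrix $u_{t'}(p_{ij})u_{-t}$ is bounded. Its upper right entry is $p_{12}+p_{22}t'-p_{11}t-p_{21}tt'$. Dividing by $tt'$, we obtain
\[
p_{21}=\frac{p_{22}}t-\frac{p_{11}}{t'}+O(s^2)=s+o(s).
\]
This completes the proof.\qed

\section{Renormalization}\label{sec:renorm}

Let $\lambda$ and $b$ be as in Proposition~\ref{prop:a}, and put $a=a_\lambda$. Choose a conull Borel set $X_*$, invariant under $U$ and $a$, on which \eqref{eq:tc} and the conclusion of that proposition hold, and on which $\psi(x)$ is not periodic. On $X_*$ there are unique Borel functions $w_n$, $n\ge0$, with
\[
\psi(a^nx)=b^nu_{w_n(x)}\psi(x).
\]
We have $bu_t=u_{\lambda t}b$ and $au_t=u_{\lambda t}a$. Computing $\psi(a^{n+k}x)$ and $\psi(a^nu_tx)$ in two ways each, we find
\begin{align}
w_{n+k}(x)-w_n(x)&=\lambda^{-n}w_k(a^nx),\label{eq:wcocycle}\\
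\tau(x,t)+w_n(u_tx)-w_n(x)&=\lambda^{-n}\tau(a^nx,\lambda^nt).\label{eq:wtau}
\end{align}
Put $K^{(k)}=X_*\cap K\cap a^{-k}K$. The main result of this section is a tail bound.

\begin{Proposition}\label{prop:tail}
There is $\theta\in(0,\frac14)$ such that, for all large $W$ and all $k\ge1$ with $e^k\le W^\theta$,
\[
\mu\{x\in K^{(k)}:|w_k(x)|\ge W\}\ll W^{-\theta}.
\]
\end{Proposition}

\subsection{Proof of Theorem~\ref{thm:cocycle} assuming Proposition~\ref{prop:tail}}
Let $\beta=\frac\theta2\log\lambda$, and apply the proposition with $W=\lambda^{n/2}$. Consider the set of $x$ such that, for some $1\le k\le\beta n$,
\[
a^nx\in K^{(k)}\quad\text{and}\quad|w_k(a^nx)|\ge\lambda^{n/2}.
\]
Its measure is $O(n\lambda^{-\theta n/2})$, which is summable in $n$. So almost every $x$ lies in only finitely many of these sets.

Let $N(x)=\{n_1<n_2<\cdots\}$ be the set of $n\geq0$ with $a^nx\in K$. For almost every $x$ it has density $\mu(K)$, and then $n_{i+1}-n_i\le\beta n_i$ for large $i$. By \eqref{eq:wcocycle},
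\[
|w_{n_{i+1}}(x)-w_{n_i}(x)|\le\lambda^{-n_i/2}\qquad\text{for all large }i.
\]
Hence there is a conull Borel set $X_0\subset X_*$ on which $N(x)$ has density $\mu(K)$ and the limit $w(x)=\lim_iw_{n_i}(x)$ exists.

Let $x,u_tx\in X_0$; by symmetry we may assume $t>0$. Since $\mu(K)>\frac12$, the set $N(x)\cap N(u_tx)$ is infinite. Let $n\to\infty$ in this set. By \eqref{eq:K}, the right side of \eqref{eq:wtau} tends to $t$. Therefore $\tau(x,t)+w(u_tx)-w(x)=t$.\qed

\subsection{Proof of Proposition~\ref{prop:tail}}
We use the following lemma.

\begin{Lemma}\label{lem:exclusion}
There are $\theta\in(0,\frac14)$ and $s_0>0$ with the following property. Let $0<s\le s_0$ and $x,\ou_sx\in K^{(k)}$, and suppose that
\[
\max\bigl(e^k,\ s|w_k(x)|,\ s|w_k(\ou_sx)|\bigr)\le s^{-2\theta}.
\]
Then $s|w_k(x)|<1$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:tail} assuming Lemma~\ref{lem:exclusion}]
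Let
\[
E=\{x\in K^{(k)}:W\le|w_k(x)|<2W\}.
\]
Suppose that $x,\ou_sx\in E$ for some $s\in[W^{-1},W^{\theta-1}]$. For large $W$ we have $s\le s_0$ and
\[
s^{-2\theta}\ge W^{2\theta(1-\theta)}\ge2W^\theta .
\]
So Lemma~\ref{lem:exclusion} applies and gives $s|w_k(x)|<1$. This contradicts $sW\ge1$.

Hence the sets $\ou_{j/W}E$, for integers $0\le j\le W^\theta$, are pairwise disjoint. They all have the same measure, so $\mu(E)\le W^{-\theta}$. Now sum this bound over $W,2W,4W,\dots$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exclusion}]
Write $x'=\ou_sx$, \ $v=w_k(x)$, \ $v'=w_k(x')$ and $R=1/s$. Note that $a^kx'=\ou_{s/\lambda^k}\,a^kx$. Apply Proposition~\ref{prop:opp} to the pairs $(x,x')$ and $(a^kx,a^kx')$. We get
\[
\psi(x')=g_1\psi(x),\qquad\psi(a^kx')=g_2\psi(a^kx),
\]
with
\[
g_1^{[R]}=l_1+O(s^{1/2}),\qquad g_2^{[R\lambda^k]}=l_2+O(s^{1/2}).
\]
Here $l_i\in L$ and $l_i=\ou_1+o(1)$ as $s\to0$, uniformly in $x$ and $k$.

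The point $\psi(a^kx')$ equals both $b^ku_{v'}g_1\psi(x)$ and $g_2b^ku_v\psi(x)$. So $\psi(x)\in Y_0$ is fixed by
\[
\gamma=g_1^{-1}u_{-v'}\,b^{-k}g_2b^k\,u_v .
\]
Write $b^k=a^kc$. Then $c\bu=\bu$ and $\norm c\le e^{O(k)}$. At scale $R$,
\[
\gamma^{[R]}=(g_1^{[R]})^{-1}\,u_{-sv'}\,(c^{[R]})^{-1}\,g_2^{[R\lambda^k]}\,c^{[R]}\,u_{sv}.
\]
Let $z$ be the element that Lemma~\ref{lem:centralizer} attaches to $c$, and put
\[
l=l_1^{-1}\,u_{-sv'}\,z^{-1}\,l_2\,z\,u_{sv}\in L .
\]
By hypothesis, each of the six factors of $l$ has norm $O(R^{C\theta})$ and is within $O(R^{C\theta-1/2})$ of the corresponding factor of $\gamma^{[R]}$. The constant $C$ depends only on $G$, $a$ and $b$. We fix $\theta$ so small that $6C\theta<\eta$. Then, for small $s$,
\[
\norm l\le R^\eta,\qquad\|\gamma^{[R]}-l\|\le R^{-1/3}.
\]
Proposition~\ref{prop:returns}(a) now gives $l|_\fh=1+o(1)$. Since $z$ acts trivially on $\fh$,
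\[
u_{-sv'}\,l_2\,u_{sv}=l_1l=\ou_1+o(1)\qquad\text{as operators on }\fh .
\]
Take inverses and apply them to $\bu$. By \eqref{eq:sl2},
\[
u_{-sv}\bigl(l_2^{-1}\bu\bigr)=\bu+\ba-\bou+o(1),\qquad\text{while}\qquad l_2^{-1}\bu=\bu+\ba-\bou+o(1).
\]
Again by \eqref{eq:sl2}, the $\ba$-coordinate of $u_{-sv}(l_2^{-1}\bu)$ is $1+o(1)+sv(1+o(1))$. It must equal $1+o(1)$. Hence $sv=o(1)$, and $s|v|<1$ once $s_0$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We use two published results, stated here for flows as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{KVW} A flow of the form described in \ref{A1} is loosely Kronecker. This is the last assertion of \cite[Theorem~1.1]{KVW21}, where these are the flows with $GR(U)=3$.
\item\label{Ratner} If the two flows are measurably isomorphic, then there are an isomorphism $\phi:G_1\to G_2$ and $c\in G_2$ with $\phi(\Gamma_1)=\Gamma_2$ and $\phi(u^{(1)}_t)=cu^{(2)}_tc^{-1}$. This is the rigidity theorem of Ratner and Witte; see \cite[Corollary~6]{Rat90} and \cite{Wit85}.
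\end{enumerate}

If \ref{A1} holds, the flows are equivalent by \ref{KVW}. If \ref{A2} holds, the map $g\Gamma_1\mapsto c^{-1}\phi(g)\Gamma_2$ is an isomorphism between them.

Conversely, suppose that the flows are monotone equivalent and that \ref{A1} fails. By the Jacobson--Morozov theorem and the linearity of $G_i$, each $u^{(i)}_t$ is the image of $u_t$ under a homomorphism $\SL_2(\R)\to G_i$. If the image of $\mathfrak{sl}_2(\R)$ is an ideal of $\fg_i$, then it is a direct summand, and the $i$th flow has the form in \ref{A1}. After exchanging the indices if necessary, we may therefore assume that the image is not an ideal of $\fg_2$.

Replacing an equivalence $\psi$ by $a_R\psi$ multiplies $\tau$ by $R$, so even equivalences exist. Let $\psi$ be any even equivalence. Take $X_0$ and $w$ from Theorem~\ref{thm:cocycle}. After removing a null set from $X_0$, we may assume for $x\in X_0$ that $\tau(x,\cdot)$ maps $\R$ onto $\R$ and that $\psi(x)$ is not periodic. Define
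\[
\Phi(x)=u_{w(x)}\psi(x).
\]
Then $\Phi(u_tx)=u_t\Phi(x)$ whenever $x,u_tx\in X_0$. We check that $\Phi$ is an isomorphism.

If $\Phi(x)=\Phi(x')$, then $\psi(x')\in U\psi(x)$. Since $\psi$ is injective, $x'=u_tx$ for some $t$. Then $u_t$ fixes $\Phi(x)$, so $t=0$. Thus $\Phi$ is injective.

The measure $\Phi_*m_1$ is invariant under the flow. Let $B$ be a Borel set with $m_2(B)=0$. For almost every $x$, the orbit of $\psi(x)$ spends zero time in $B$, and this is also the orbit of $\Phi(x)$. Hence
\[
\Phi_*m_1(B)=\int\bigl|\{t\in[0,1]:u_t\Phi(x)\in B\}\bigr|\,dm_1(x)=0 .
\]
So $\Phi_*m_1$ is absolutely continuous with respect to $m_2$, and by ergodicity it equals $m_2$.

Thus $\Phi$ is a measurable isomorphism, and $\psi$ is cohomologous to it. Now \ref{Ratner} provides $\phi$ and $c$. In particular neither flow has the form in \ref{A1}, so the argument applies to even equivalences in both directions. This proves \ref{A2}.\qed

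\end{document}
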